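\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Sparse domination for rough maximal singular integrals]{A short proof of the bilinear sparse domination for maximal singular integrals with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded function on $S^{d-1}$ with integral zero, and let $T_\Omega^*$ be the maximal truncation of convolution with $\Omega(x/|x|)|x|^{-d}$. Tao and Hu dominated $T_\Omega^*$ by the sum of an $(L^1,L^r)$ sparse form and an $(L\log\log L,L^r)$ sparse form, and Wu recently showed that the first form suffices. We give a short proof of the theorem of Tao and Hu in this stronger form, with constant $O(r')$ and a sparse family that does not depend on the test function. The proof uses only Plancherel's theorem, the Hardy--Littlewood maximal theorem and the Calder\'on--Zygmund decomposition.
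\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$. Consider a function $\Omega$ on $\R^d\setminus\{0\}$, homogeneous of degree zero, whose restriction to $S^{d-1}$ is integrable with integral zero. The associated singular integral and its maximal truncation are
\[
T_\Omega f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(y)}{|y|^d}f(x-y)\,dy,\qquad
T^*_\Omega f(x)=\sup_{\epsilon>0}\Big|\int_{|y|>\epsilon}\frac{\Omega(y)}{|y|^d}f(x-y)\,dy\Big|.
\]
If $f$ is only locally integrable, we read the last modulus as the upper limit, as $N\to\infty$, of the modulus of the integral over $\epsilon<|y|<N$.

Calder\'on and Zygmund \cite{cz} showed that both operators are bounded on $L^p$, $1<p<\infty$, when $\Omega\in L\log L(S^{d-1})$. The weak type $(1,1)$ of $T_\Omega$ is due to Christ and Rubio de Francia \cite{cr} and Hofmann \cite{hof} in the plane, and to Seeger \cite{se} in all dimensions. For $T_\Omega^*$, estimates near $L^1$ were found by Honz\'ik \cite{hon} and by Bhojak and Mohanty \cite{bm}, and the weak type $(1,1)$ was proved by Lai \cite{lai}. Bhojak and Shrivastava \cite{bs} simplified Lai's argument and extended it to variation operators.

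Quantitative weighted bounds for these operators, first obtained by Hyt\"onen, Roncal and Tapiola \cite{hrt}, are now usually derived from sparse domination; see \cite{lprr}. A family $\mathcal S$ of cubes is \emph{$\tau$-sparse} if its members $Q$ contain pairwise disjoint measurable subsets of measure at least $\tau|Q|$. Write $\avg{|f|}_{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$ and $\avg{|f|}_Q=\avg{|f|}_{1,Q}$, and put
\[
\mathcal A_{\mathcal S,L^p,L^r}(f,g)=\sum_{Q\in\mathcal S}\avg{|f|}_{p,Q}\avg{|g|}_{r,Q}|Q|.
\]
For a Young function $\Phi$, the form $\mathcal A_{\mathcal S,L^\Phi,L^r}$ is defined in the same way, with the normalized Luxemburg norm of $f$ on $Q$ as the first factor.

From now on $\Omega\in L^\infty(S^{d-1})$. Conde-Alonso, Culiuc, Di Plinio and Ou \cite{ccdo} dominated $T_\Omega$ by $(L^1,L^r)$ sparse forms with constant $O(r')$, and Lerner \cite{ler19} gave a second proof. Di Plinio, Hyt\"onen and Li \cite{dhl} dominated $T_\Omega^*$ by $(L^r,L^r)$ sparse forms. Their result was refined as follows.

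\begin{theorem}[Tao and Hu \cite{th}]\label{thm:TH}
Let $\Phi(t)=t\log\log({\rm e}^2+t)$. Given $1<r<\infty$ and a bounded function $f$, there is a sparse family $\mathcal S$ such that every bounded, compactly supported $g$ satisfies
\[
\Big|\int_{\R^d}g\,T_\Omega^*f\Big|\lesssim\|\Omega\|_{\infty}\big(r'\mathcal A_{\mathcal S,L^1,L^r}(f,g)+\mathcal A_{\mathcal S,L^\Phi,L^r}(f,g)\big).
\]
\end{theorem}

Building on \cite{lai}, Wu removed the Orlicz term, with a family that is allowed to depend on $g$.

\begin{theorem}[Wu \cite{wu}]\label{thm:Wu}
Given $1<r<\infty$ and bounded, compactly supported $f$ and $g$, there is a sparse family $\mathcal S$ such that
\[
\Big|\int_{\R^d}g\,T_\Omega^*f\Big|\lesssim r'\|\Omega\|_{\infty}\,\mathcal A_{\mathcal S,L^1,L^r}(f,g).
\]
\end{theorem}

This paper gives a short, self-contained proof of the following statement.

\begin{theorem}\label{thm:main}
Let $\Omega\in L^\infty(S^{d-1})$ have integral zero. Given $1<r<\infty$ and $f\in L^1_{\rm loc}(\R^d)$, there is a $\frac1{2\cdot7^d}$-sparse family $\mathcal S$ such that every measurable $g$ satisfies
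\[
\int_{\R^d}|g|\,T_\Omega^*f\lesssim r'\|\Omega\|_{\infty}\,\mathcal A_{\mathcal S,L^1,L^r}(f,g).
\]
The implicit constant depends only on $d$.
\end{theorem}

Theorem \ref{thm:main} contains Theorem \ref{thm:TH}, whose Orlicz term is nonnegative. Up to the value of the sparseness constant it also contains Theorem \ref{thm:Wu}. What we contribute is the proof, which does not rely on any of the results quoted above.

The proof in \cite{th} goes through a weak type estimate for a grand maximal operator, and uses Seeger's microlocal lemmas, a lemma of Honz\'ik and the endpoint theorem of \cite{bm}. The proof in \cite{wu} combines the abstract sparse principle and a quantitative norm estimate from \cite{dhl} with Lai's linearization, a microlocal decomposition and the Rademacher--Menshov inequality. Our argument is simpler at three points.

\begin{enumerate}
\item \emph{The supremum over truncations.} In \cite{lai,bs,wu} the bad part is localized to auxiliary families of cubes and rearranged so that the Rademacher--Menshov inequality applies, a scheme that goes back to Krause and Lacey \cite{kl}. We use instead the discrete form of the classical inequality $\sup|u|^2\le2\int|uu'|$. It reduces the maximal estimate to the non-maximal one in a few lines (Section \ref{sec:tel}).

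\item \emph{The non-maximal estimate.} We keep two ideas of Seeger \cite{se}: narrow sectors of the kernel are controlled by averages over tubes, and few sectors matter at a given frequency. The remainder, which he treats by $L^1$ multiplier estimates, is bounded here in $L^2$ by the size of its symbol alone (Section \ref{sec:l2}). An $L^2$ bound of this type is obtained in \cite{bs} from Seeger's lemmas by interpolation.

\item \emph{The passage to sparse forms.} We use one explicit stopping condition (Lemma \ref{lem:local}), and no grand maximal operator or abstract domination theorem. The underlying idea is Lerner's \cite{ler19}: by mollifying the kernel and estimating $n$ scales trivially, one trades a loss of order $n$ for an error that is exponentially small in $n$.
\end{enumerate}

We use the following notation. The letters $C,c_1,c_2$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $d$. Cubes are half-open, $\ell(Q)$ is the side length of $Q$, and $\lambda Q$ is the concentric dilate. The set of dyadic subcubes of a dyadic cube $Q$, including $Q$, is $\mathcal D(Q)$. We write $\sigma$ for surface measure on $S^{d-1}$, $M$ for the Hardy--Littlewood maximal operator, and $\widehat f(\xi)=\int {\rm e}^{-ix\cdot\xi}f(x)\,dx$. For a sequence of functions $(u_j)_{j\in\mathbb Z}$ we put
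\[
\Sigma^*[u_j](x)=\sup_{k\le l}\Big|\sum_{j=k}^lu_j(x)\Big|.
\]
By homogeneity we assume throughout that $\|\Omega\|_\infty=1$.

\section{A maximal estimate}

Choose a smooth function $\eta\ge0$, supported in $[1/4,1]$, with $\sum_{j\in\mathbb Z}\eta(2^{-j}t)=1$ for $t>0$. Set $K_j(x)=\Omega(x)|x|^{-d}\eta(2^{-j}|x|)$. Then
\begin{equation}\label{eq:size}
|K_j(x)|\lesssim2^{-jd}\chi_{\{|x|<2^j\}}(x),
\end{equation}
and in polar coordinates
\begin{equation}\label{eq:polar}
\widehat{K_j}(\xi)=\int_{S^{d-1}}\Omega(\theta)\phi(2^j\theta\cdot\xi)\,d\sigma(\theta),\qquad
\phi(u)=\int_0^\infty {\rm e}^{-itu}\eta(t)\frac{dt}t,
\end{equation}
where $\phi$ is a Schwartz function. We shall also use the elementary bound
\begin{equation}\label{eq:band}
\sigma\big(\{\theta\in S^{d-1}:|\theta\cdot\xi|\le t|\xi|\}\big)\lesssim t\qquad(\xi\neq0,\ t>0).
\end{equation}

This section is devoted to the following estimate for the bad part of a Calder\'on--Zygmund decomposition.

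\begin{theorem}\label{thm:bad}
Let $\mathcal P$ be a family of pairwise disjoint dyadic cubes whose union $U$ has finite measure. For $P\in\mathcal P$, let $b_P$ be supported in $P$, with $\int b_P=0$ and $\|b_P\|_1\le|P|$. Put $B_j=\sum_{\ell(P)=2^j}b_P$. Then for every integer $s\ge1$,
\[
\big\|\Sigma^*[K_j*B_{j-s}]\big\|_2^2\lesssim2^{-s/4}|U|.
\]
\end{theorem}

There are finitely many cubes of each size in $\mathcal P$, so by monotone convergence we may assume that $\mathcal P$ is finite. Fix $s$, and let $\delta=2^{-s/2}$. We need two lemmas. The first is the tube estimate from \cite{se}.

\begin{lemma}\label{lem:tube}
For $\nu\in S^{d-1}$, let
\[
V_j=\{x:|x\cdot\nu|\le2^j,\ |x-(x\cdot\nu)\nu|\le\delta2^j\},\qquad v_j=|V_j|^{-1}\chi_{V_j}.
\]
Then $\big\|\sum_jv_j*|B_{j-s}|\big\|_2^2\lesssim|U|$.
\end{lemma}

\begin{proof}
The sets $V_j$ are convex and symmetric, so $v_j*v_i\le|V_j|^{-1}\chi_{2V_j}$ for $i\le j$. Expanding the square, we get
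\[
\Big\|\sum_jv_j*|B_{j-s}|\Big\|_2^2\le2\sum_j\int|B_{j-s}(x)|\Big(\frac1{|V_j|}\int_{x+2V_j}\sum_{i\le j}|B_{i-s}|\Big)dx.
\]
Since $V_j$ contains the ball of radius $\delta2^j\ge2^{j-s}$ about the origin, a cube of side at most $2^{j-s}$ that meets $x+2V_j$ lies in $x+(2+\sqrt d)V_j$. The cubes $P$ are disjoint and $\|b_P\|_1\le|P|$, so the expression in parentheses is $O(1)$. Finally, $\sum_j\|B_j\|_1\le|U|$.
\end{proof}

The second lemma is where the cancellation of $b_P$ enters.

\begin{lemma}\label{lem:low}
Let $w_j(\xi)=(1+|\delta2^j\xi|^2)^{-(d+1)/2}$. Then $\big\|\sum_jw_j^2\,|\widehat{B_{j-s}}|\big\|_2^2\lesssim\delta^2|U|$.
\end{lemma}

\begin{proof}
Up to a dimensional factor, $w_j$ is the Fourier transform of $p_j(x)=\rho^{-d}{\rm e}^{-|x|/\rho}$, where $\rho=\delta2^j$. Let $i\le j$ and $\ell(P)=2^{i-s}$, so that $\ell(P)/\rho=\delta2^{i-j}\le1$. For $y,z\in P$ we have
\[
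|p_j(x-y)-p_j(x-z)|\lesssim\delta2^{i-j}p_j(x-z).
\]
Multiply by $|b_P(y)|$, integrate in $y$, and average over $z\in P$. Since $\int b_P=0$, this gives $|p_j*b_P|\lesssim\delta2^{i-j}p_j*\chi_P$. Let $U_i$ be the union of the cubes in $\mathcal P$ of side $2^{i-s}$. Summing over these cubes and using Plancherel's theorem and $\|p_j\|_1\lesssim1$, we obtain
\[
\|w_j\widehat{B_{i-s}}\|_2\lesssim\delta2^{i-j}|U_i|^{1/2}\qquad(i\le j).
\]
As $w_i\le1$, the square of the norm in the statement is at most
\[
2\sum_{i\le j}\|w_j\widehat{B_{i-s}}\|_2\|w_j\widehat{B_{j-s}}\|_2
\lesssim\delta^2\sum_{i\le j}2^{i-j}|U_i|^{1/2}|U_j|^{1/2}\lesssim\delta^2|U|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:bad}}\label{sec:tel}
In the next subsection we show that, for every finite family $\mathcal P$ as in the theorem,
\begin{equation}\label{eq:l2}
\Big\|\sum_jK_j*B_{j-s}\Big\|_2^2\lesssim2^{-s/2}|U|.
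\end{equation}
Granting this, let $S_k=\sum_{j\le k}K_j*B_{j-s}$, so that $\Sigma^*[K_j*B_{j-s}]\le2\sup_k|S_k|$. Since $S_k=0$ for all sufficiently negative $k$, telescoping $|S_k|^2$ gives
\[
\sup_k|S_k|^2\le\sum_k|K_k*B_{k-s}|\,\big(|S_k|+|S_{k-1}|\big).
\]
By \eqref{eq:size} and Fubini's theorem,
\begin{equation}\label{eq:tel}
\int\sup_k|S_k|^2\lesssim\sum_k\int|B_{k-s}(y)|\Big(2^{-kd}\int_{|x-y|<2^k}\big(|S_k(x)|+|S_{k-1}(x)|\big)dx\Big)dy.
\end{equation}
Fix $k$ and $y$. On the ball $\{|x-y|<2^k\}$, the function $S_k$ coincides with the sum in \eqref{eq:l2} for the subfamily of those $P$ that have side at most $2^{k-s}$ and meet $\{|z-y|<2^{k+1}\}$. The union of this subfamily has measure $O(2^{kd})$. Hence
\[
2^{-kd}\int_{|x-y|<2^k}|S_k(x)|^2dx\lesssim2^{-s/2}.
\]
The same holds for $S_{k-1}$, using the cubes of side at most $2^{k-1-s}$. By the Cauchy--Schwarz inequality, the average in \eqref{eq:tel} is $O(2^{-s/4})$. Since $\sum_k\|B_k\|_1\le|U|$, the theorem follows.\qed

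\subsection{Proof of (\ref{eq:l2})}\label{sec:l2}
Let $\gamma\approx\delta^{d-1}$ be the measure of a cap $\{\theta\in S^{d-1}:|\theta-\nu|<\delta\}$. For $\nu\in S^{d-1}$ put
\[
K_j^\nu(x)=\gamma^{-1}K_j(x)\chi_{\{|x/|x|-\nu|<\delta\}}(x),\qquad u^\nu=\sum_jK_j^\nu*B_{j-s}.
\]
The function to be estimated is $u=\int_{S^{d-1}}u^\nu\,d\sigma(\nu)$. In the notation of Lemma \ref{lem:tube} we have $|K_j^\nu|\lesssim v_j$, so $\|u^\nu\|_2^2\lesssim|U|$ uniformly in $\nu$.

Fix $\xi\ne0$, and let $Z=\{\nu\in S^{d-1}:|\nu\cdot\xi|\le2\delta|\xi|\}$. By \eqref{eq:band}, $\sigma(Z)\lesssim\delta$. If $\nu\notin Z$, then $|\theta\cdot\xi|\ge\delta|\xi|$ whenever $|\theta-\nu|<\delta$. The analogue of \eqref{eq:polar} for $K_j^\nu$ and the rapid decay of $\phi$ then give
\[
|\widehat{K_j^\nu}(\xi)|\le\sup_{|\theta-\nu|<\delta}|\phi(2^j\theta\cdot\xi)|\lesssim w_j(\xi)^2.
\]
We use this bound off $Z$, and the Cauchy--Schwarz inequality on $Z$, to get
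\[
|\widehat u(\xi)|^2\lesssim\delta\int_{S^{d-1}}|\widehat{u^\nu}(\xi)|^2d\sigma(\nu)+\Big(\sum_jw_j(\xi)^2|\widehat{B_{j-s}}(\xi)|\Big)^2.
\]
Integrating in $\xi$ and applying Plancherel's theorem and Lemma \ref{lem:low}, we conclude that $\|u\|_2^2\lesssim(\delta+\delta^2)|U|$. This is \eqref{eq:l2}.\qed

\section{Proof of Theorem \ref{thm:main}}

Two lemmas precede the proof. The first deals with the good part. It is a standard application of the method of Duoandikoetxea and Rubio de Francia \cite{drf}; compare \cite{wat} and \cite[Lemma 2.4]{th}. Fix $\psi\in C_0^\infty(\R^d)$ with $\int\psi=1$, and let $\psi_j(x)=2^{-jd}\psi(2^{-j}x)$.

\begin{lemma}\label{lem:good}
For $h\in L^2(\R^d)$ and every integer $n\ge1$,
\[
\big\|\Sigma^*[K_j*\psi_{j-n}*h]\big\|_2\lesssim\|h\|_2,\qquad
\big\|\Sigma^*[K_j*(h-\psi_{j-n}*h)]\big\|_2\lesssim2^{-n/2}\|h\|_2.
\]
\end{lemma}

\begin{proof}
From \eqref{eq:polar} we get $|\widehat{K_j}(\xi)|\lesssim\min\{|2^j\xi|,|2^j\xi|^{-1}\}$. The first bound comes from $\int\Omega\,d\sigma=0$, and the second from \eqref{eq:band} and $|\phi(u)|\lesssim(1+|u|)^{-2}$. Also $|1-\widehat\psi(2^{j-n}\xi)|\lesssim|2^{j-n}\xi|^{1/2}$. In both cases, therefore, the $j$th term has the form $L_j*h$ with
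\[
|\widehat{L_j}(\xi)|\lesssim A\,\omega(2^j|\xi|),\qquad\omega(t)=\min\{t,t^{-1}\}^{1/2},
\]
where $A=1$ or $A=2^{-n/2}$ respectively. By monotone convergence we may assume that only finitely many $L_j$ are nonzero. Then $L=\sum_jL_j$ satisfies $|\widehat L|\lesssim A$. Write $\sum_{j\ge k}L_j=\psi_k*L+D_k$. The decay of $\widehat\psi$ and $\widehat\psi(0)=1$ give
\[
|\widehat{D_k}(\xi)|=\Big|\big(1-\widehat\psi(2^k\xi)\big)\sum_{j\ge k}\widehat{L_j}(\xi)-\widehat\psi(2^k\xi)\sum_{j<k}\widehat{L_j}(\xi)\Big|\lesssim A\,\omega(2^k|\xi|).
\]
Now $\Sigma^*[L_j*h]\lesssim M(L*h)+(\sum_k|D_k*h|^2)^{1/2}$. By the maximal theorem and Plancherel's theorem, both terms have $L^2$ norm $O(A\|h\|_2)$.
\end{proof}

For a dyadic cube $R$ and $Q\in\mathcal D(R)$, put
\[
T_{Q,R}f=\sum_{j:\ \ell(Q)\le2^j\le\ell(R)}K_j*f.
\]

\begin{lemma}\label{lem:local}
Let $R$ be a dyadic cube, $f\in L^1_{\rm loc}(\R^d)$, and $q\ge1$ an integer. There is a set $E_R\subset R$ with $|E_R|\le|R|/2$ such that the function
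\[
F_R(x)=\sup\big\{|T_{Q,R}f(x)|+\avg{|f|}_{3Q}:\ x\in Q\in\mathcal D(R),\ Q\not\subset E_R\big\},\qquad x\in R,
\]
satisfies $\avg{F_R}_{q,R}\lesssim q\avg{|f|}_{3R}$.
\end{lemma}

\begin{proof}
Only the values of $f$ on $3R$ matter, so we may assume that $f$ vanishes off $3R$ and $\avg{|f|}_{3R}=1$. Let $\mathcal P$ be the family of maximal dyadic cubes with $\avg{|f|}_P>4\cdot9^d$, and let $f=h+\sum_{P}b_P$ be the corresponding Calder\'on--Zygmund decomposition. Thus $b_P$ is supported in $P$, has integral zero, and
\[
\|h\|_\infty\lesssim1,\qquad\|h\|_2^2\lesssim|R|,\qquad\|b_P\|_1\lesssim|P|,\qquad\sum_P|3P|\le|R|/4.
\]
Put $E=\bigcup_P3P$, and define $B_j$ as in Theorem \ref{thm:bad}. For $n\ge1$ set
\begin{align*}
G_n(y)&=n+\Sigma^*[K_j*\psi_{j-n}*h](y)+\sum_{s=1}^n\sum_j2^{-jd}\int_{|y-z|<2d\cdot2^j}|B_{j-s}(z)|\,dz,\\
H_n(x)&=\Sigma^*[K_j*(h-\psi_{j-n}*h)](x)+\sum_{s>n}\Sigma^*[K_j*B_{j-s}](x).
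\end{align*}
By Lemma \ref{lem:good}, Fubini's theorem and Theorem \ref{thm:bad},
\begin{equation}\label{eq:GH}
\int_RG_n\lesssim n|R|,\qquad\|H_n\|_2^2\lesssim2^{-n/4}|R|.
\end{equation}

We claim that if $Q\in\mathcal D(R)$ and $Q\not\subset E$, then
\begin{equation}\label{eq:claim}
|T_{Q,R}f(x)|+\avg{|f|}_{3Q}\le CG_n(y)+H_n(x)\qquad\text{for all }x,y\in Q,\ n\ge1.
\end{equation}
Let $Q'\supset Q$ be a dyadic cube. No $P\in\mathcal P$ with $\ell(P)\ge\ell(Q')$ meets $3Q'$, since otherwise $Q'\subset3P\subset E$. Taking $Q'=Q$, we see that $\avg{|f|}_{3Q}\le4\cdot9^d$. Taking $\ell(Q')=2^j\ge\ell(Q)$, we see that on $Q$
\[
K_j*f=K_j*\psi_{j-n}*h+\sum_{s=1}^nK_j*B_{j-s}+K_j*(h-\psi_{j-n}*h)+\sum_{s>n}K_j*B_{j-s}.
\]
Evaluate at $x$ and sum over $\ell(Q)\le2^j\le\ell(R)$. The last two terms contribute at most $H_n(x)$. The second contributes at most $CG_n(y)$, by \eqref{eq:size} and $|x-y|\le\sqrt d\,2^j$. The first term is $O(1)$ and its gradient is $O(2^{n-j})$, so replacing $x$ by $y$ changes its sum by at most
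\[
C\sum_{j:\ 2^j\ge\ell(Q)}\min\{1,2^{n-j}\ell(Q)\}\lesssim n.
\]
Hence it too contributes at most $CG_n(y)$, and \eqref{eq:claim} is proved.

Let $G=\sum_{i\ge1}2^{-i}G_{8iq}$. By \eqref{eq:GH}, $\int_RG\le c_1q|R|$. Hence
\[
E_R=R\cap\big(E\cup\{G>4c_1q\}\big)
\]
has measure at most $|R|/2$. If $Q\in\mathcal D(R)$ and $Q\not\subset E_R$, apply \eqref{eq:claim} with $y\in Q\setminus E_R$ and $n=8iq$. This shows that, for some $c_2\ge1$,
\[
F_R\le c_2q2^i+H_{8iq}\quad\text{on }R,\qquad i=1,2,\dots.
\]
By \eqref{eq:GH} and Chebyshev's inequality,
\[
|\{x\in R:F_R(x)>c_2q2^{i+1}\}|\le|\{H_{8iq}>1\}|\lesssim2^{-2iq}|R|.
\]
Therefore
\[
\frac1{|R|}\int_RF_R^q\le(4c_2q)^q+C\sum_{i\ge1}(c_2q2^{i+2})^q2^{-2iq}\le(1+C)(4c_2q)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
What remains is the usual recursion; compare \cite{ler16}. Let $q=\lceil r'\rceil\le2r'$. Partition $\R^d$ into the $2^d$ unit dyadic cubes of $[-1,1)^d$ and, for each $m\ge0$, the dyadic cubes of side $2^m$ that make up $[-2^{m+1},2^{m+1})^d\setminus[-2^m,2^m)^d$. Call this partition $\mathcal W$.

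For a dyadic cube $R$, take $E_R$ and $F_R$ from Lemma \ref{lem:local}, and call the maximal dyadic cubes contained in $E_R$ the \emph{successors} of $R$. Let $\mathcal F$ consist of the cubes of $\mathcal W$, their successors, the successors of those, and so on. Removing from each $R\in\mathcal F$ its successors leaves pairwise disjoint sets of measure at least $|R|/2$. So $\mathcal S=\{7R:R\in\mathcal F\}$ is $\frac1{2\cdot7^d}$-sparse, and it does not depend on $g$.

Let $x\in R_0\in\mathcal W$ and $\ell(R_0)=2^m$. Suppose that $2^{k-1}\le\epsilon<2^k$ and $N>2^m$. If $k\le m$, then
\[
\Big|\chi_{(\epsilon,N)}(t)-\sum_{j=k}^m\eta(2^{-j}t)\Big|\le\chi_{[2^{k-2},2^k]}(t)+\chi_{[2^{m-1},\infty)}(t),
\]
while if $k>m$, then $\epsilon\ge2^m$. Consequently
\begin{equation}\label{eq:trunc}
T_\Omega^*f(x)\lesssim\sup_{x\in Q\in\mathcal D(R_0)}\big(|T_{Q,R_0}f(x)|+\avg{|f|}_{3Q}\big)+\int_{|y|\ge\ell(R_0)/2}\frac{|f(x-y)|}{|y|^d}\,dy.
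\end{equation}

Given $Q$ in the supremum, let $R_0\supsetneq R_1\supsetneq\dots\supsetneq R_a$ be the cubes of $\mathcal F$ that contain $Q$. Let $Q_i$ be the dyadic parent of $R_{i+1}$ for $i<a$, and let $Q_a=Q$. By the maximality of successors, $Q_i\in\mathcal D(R_i)$ and $Q_i\not\subset E_{R_i}$ for every $i$. Since $T_{Q,R_0}=\sum_{i=0}^aT_{Q_i,R_i}$, the supremum in \eqref{eq:trunc} is at most $\sum_{R\in\mathcal F}F_R(x)\chi_R(x)$.

For $j>m$, the cube $W_j=[2^j,2^{j+1})^d$ belongs to $\mathcal W$, and $7W_j$ contains the ball of radius $2^j$ about $x$. So the integral in \eqref{eq:trunc} is at most $C\sum_{j>m}\avg{|f|}_{7W_j}\chi_{7W_j}(x)$. Altogether,
\[
T_\Omega^*f\lesssim\sum_{R\in\mathcal F}\big(F_R\chi_R+\avg{|f|}_{7R}\chi_{7R}\big).
\]
Multiply by $|g|$ and integrate. By H\"older's inequality and Lemma \ref{lem:local}, the term indexed by $R$ contributes at most
\[
\avg{F_R}_{q,R}\avg{|g|}_{r,R}|R|+\avg{|f|}_{7R}\avg{|g|}_{7R}|7R|\lesssim r'\avg{|f|}_{7R}\avg{|g|}_{r,7R}|7R|.
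\]
Summing over $R\in\mathcal F$ proves the theorem.
\end{proof}

As an application of the same estimates, we recover Lai's theorem \cite{lai} in the case of bounded $\Omega$.

\begin{corollary}
For $f\in L^1(\R^d)$ and $\alpha>0$, we have $|\{T_\Omega^*f>\alpha\}|\lesssim\alpha^{-1}\|f\|_1$.
\end{corollary}

\begin{proof}
The proof of \eqref{eq:trunc} applies to any dyadic cube $R_0\ni x$. Letting $\ell(R_0)\to\infty$ gives $T_\Omega^*f\lesssim\Sigma^*[K_j*f]+Mf$. We may assume that $\alpha=1$. Let $f=h+\sum_Pb_P$ be the Calder\'on--Zygmund decomposition at height $1$. Outside $\bigcup_P3P$, a set of measure $O(\|f\|_1)$, we have
\[
\Sigma^*[K_j*f]\le\Sigma^*[K_j*h]+\sum_{s\ge1}\Sigma^*[K_j*B_{j-s}].
\]
By Lemma \ref{lem:good} with $n=1$ and Theorem \ref{thm:bad}, the right side has $L^2$ norm $O(\|f\|_1^{1/2})$. Chebyshev's inequality and the weak type $(1,1)$ of $M$ complete the proof.
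\end{proof}

\end{document}
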